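\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[textwidth=14cm,hcentering]{geometry}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{teo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\Zz}{\mathcal{Z}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\fcpx}{\mathbf{F}\mathrm{C}_R}
\newcommand{\spse}{\mathrm{SpSe}_R}
\newcommand{\sh}[1]{\langle #1\rangle}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
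\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\Dec}{Dec}
\DeclareMathOperator{\Tel}{Tel}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\colim}{colim}
\newcommand{\limone}{{\textstyle\lim^1}}

\title{The realization problem for spectral sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study which abstract spectral sequences of modules over a ring $R$ arise from filtered complexes. Every spectral sequence of countable abelian groups does, but there is one, made of groups of cardinality at most $\aleph_1$, that does not even arise from an exact couple. All bounded spectral sequences, or all those with $RE_\infty=0$, arise from filtered complexes if and only if $R$ is hereditary. In the bounded case the abutment can then be prescribed as well. All spectral sequences arise from filtered complexes if and only if $R$ is von Neumann regular and its left ideals are countably generated. Over an arbitrary ring we give a complete obstruction theory.
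\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The definition of a spectral sequence asks for very little: a list of bigraded complexes, each of which computes the underlying module of the next. The spectral sequences met in practice have much more behind them. They come from a filtered complex, from a bicomplex, or at least from an exact couple in the sense of Massey \cite{Mas}. Does the definition capture exactly what these constructions produce, or do their pages obey hidden relations? We call this the \textit{realization problem}.
\medskip

The problem has a precise place in homotopical algebra. Cirici, Egas Santander, Livernet and Whitehouse \cite{CELW} constructed model structures on filtered complexes and on bicomplexes whose weak equivalences are the $E_r$-quasi-isomorphisms. Brotherston \cite{Bro} proved that these are all Quillen equivalent, and there are similar comparisons for multicomplexes \cite{FGLW,Hu}. So the algebraic sources of spectral sequences are known to agree with one another. Livernet and Whitehouse \cite{LW1,LW2} went on to develop a homotopy theory for the category $\spse$ of spectral sequences itself. Writing $\fcpx$ for the category of filtered complexes, and $\Ho_r$ for the localization at $E_r$-quasi-isomorphisms, one has a functor
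\[E:\Ho_r(\fcpx)\lra\Ho_r(\spse).\]
Its essential image measures how much of the homotopy theory of spectral sequences is reached by those sources.
\medskip

Over a field and in finite total dimension, the realization problem has an elementary positive answer. A spectral sequence then splits into pieces with at most one non-zero differential, just as a filtered complex does \cite{Bar}; see also \cite{BL}. The relation between an exact couple and its spectral sequence has been studied in depth by Boardman \cite{Boa} and Peschke \cite{Pes}, the couple being given in advance. The representation of richer data, called spectral systems, by graded differential modules is studied in \cite{Van,CV}. We know of no earlier work that decides the problem for abelian groups, even for first quadrant spectral sequences.
\medskip

Call a spectral sequence \textit{realizable} if it is isomorphic to the spectral sequence of a filtered complex. Our main results are collected in the table. Here $RE_\infty$ is Boardman's derived $E_\infty$-term, which vanishes for all bounded spectral sequences and so for all first quadrant ones.

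\begin{table}[h]\caption{When is every spectral sequence in a given class realizable?}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lll}
&class&condition on $R$\\
\hline
Theorem \ref{T:hereditary}&bounded, or $RE_\infty=0$&if and only if $R$ is hereditary\\
Theorem \ref{T:regular}&all&if and only if $R$ is von Neumann regular\\
&&with countably generated left ideals\\
Theorem \ref{T:positive}&countably generated terms&if $R$ is a Dedekind domain
\end{tabular}
\end{table}

In particular, \textit{every spectral sequence of countable abelian groups is realizable}. Countability cannot be dropped, as the following example shows. Let $\ell$ be a prime, and place $\FF_\ell[x]$ and $\FF_\ell[[x]]$ in the same total degree and in adjacent filtration degrees. In the next total degree place one copy of $\ZZ/\ell^2$ for each $m\geq0$. Let $x^m\in\FF_\ell[x]$ kill the subgroup of order $\ell$ of the $m$-th copy, and let $x^m\in\FF_\ell[[x]]$ kill the rest one page later. In an exact couple these differentials would force a hidden multiplication by $\ell$ that embeds $\FF_\ell[[x]]$ in $\FF_\ell[x]$, which is impossible. So this spectral sequence comes from no filtered complex and from no filtered spectrum.

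Over a hereditary ring we prove more. Exact couples, filtered complexes and bicomplexes produce the same spectral sequences from page $1$ on, and realizability does not depend on any finite number of pages (Theorem \ref{T:comparison}). For bounded spectral sequences, and for half-plane ones with $RE_\infty=0$, every solution of the extension problems occurs as the abutment of a realization (Theorem \ref{T:abutment}). For the homotopy categories, the functor $E$ is essentially surjective exactly for the rings in the second row of the table (Corollary \ref{C:Ho}).

Finally, let $R$ be any ring and let $E$ be an object of $\spse$. We show in Theorem \ref{T:obstruction} that $E$ is realizable if and only if a sequence of classes in the groups $\Ext^2(E,E\sh m)$, $m\geq1$, can be made to vanish. The Ext groups are formed in $\spse$, and $\sh m$ shifts the filtration degree. As usual, each class after the first depends on earlier choices; we do not claim a criterion in closed form.
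\medskip

The positive results come from building an exact couple out of layers, one for each source of differentials. The obstruction to gluing two layers lies in an $\Ext^2$ group of graded $R[t]$-modules, and we bound that group in terms of $RE_\infty$. In its simplest case this is Grothendieck's obstruction to the existence of a blended extension \cite[\S9.3]{SGA}. The negative results all come from a single family of spectral sequences with two sources.
\medskip

Section \ref{S:prelim} fixes conventions. Section \ref{S:comparison} compares the three sources of spectral sequences. Sections \ref{S:positive} and \ref{S:negative} contain the positive and the negative results, and Section \ref{S:obstruction} contains the obstruction theory.

\subsection*{Notation}
The ring $R$ is associative and unital, and need not be commutative. Modules are left modules, and hereditary means left hereditary. Complexes are cochain complexes and their filtrations are increasing.

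\section{Preliminaries}\label{S:prelim}

This section sets up the language of spectral sequences, exact couples and towers.

\subsection{Spectral sequences}
We index by filtration degree $p$ and total degree $n$. Thus our $E_r^{p,n}$ is written $E_r^{p,n+p}$ in \cite{CELW}.

\begin{defi}
A \textit{spectral sequence starting on page $s\geq0$} consists of $\ZZ^2$-graded modules $E_r$ for $r\geq s$, differentials $d_r:E_r^{p,n}\to E_r^{p-r,n+1}$, and isomorphisms $E_{r+1}\cong H(E_r,d_r)$. A \textit{morphism} is a family of maps of complexes compatible with these isomorphisms. We write $\spse$ for the category of spectral sequences starting on page $0$, and $E_{\geq r}$ for the \textit{tail} obtained from $E$ by discarding the pages before $r$.
\end{defi}

There are submodules $0=\sB_s\subseteq\sB_{s+1}\subseteq\dots\subseteq\sZ_{s+1}\subseteq\sZ_s=E_s$ with $E_r=\sZ_r/\sB_r$, and $d_r$ induces isomorphisms
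\begin{equation}\label{E:dr}
\sZ_r^{p,n}/\sZ_{r+1}^{p,n}\cong\sB_{r+1}^{p-r,n+1}/\sB_r^{p-r,n+1}.
\end{equation}
For $r<s$ we put $\sB_r=0$ and $\sZ_r=E_s$. Let
\[\sZ_\infty=\textstyle\bigcap_r\sZ_r,\quad \sB_\infty=\bigcup_r\sB_r,\quad E_\infty=\sZ_\infty/\sB_\infty,\quad RE_\infty=\limone_r\,\sZ_r.\]
The term $RE_\infty$ is unchanged on passing to a tail. It vanishes if and only if $E_s/\sZ_\infty$ is complete for the filtration by the $\sZ_r/\sZ_\infty$. This holds when $E$ is \textit{bounded}, meaning that for each $n$ only finitely many $E_s^{p,n}$ are non-zero.

For $s\geq1$, the \textit{reindexing} $\sigma E$ is given by $(\sigma E)_r^{p,n}=E_{r+1}^{p-n,n}$. It starts on page $s-1$, and $\sigma$ is an invertible operation.

\subsection{Filtered complexes and exact couples}
A filtered complex $A$ has a spectral sequence $E(A)$ with $E_0(A)=\gr A$. Put
\[Z_r^{p,n}(A)=F_pA^n\cap d^{-1}(F_{p-r}A^{n+1}).\]
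Then $\sZ_r^{p,n}$ is the image of $Z_r^{p,n}(A)$ in $\gr_pA^n$. For $r\geq1$, $\sB_r^{p,n}$ is the image of $dZ_{r-1}^{p+r-1,n-1}(A)$. The spectral sequence of a bicomplex is that of its total complex with the column filtration.

\begin{defi}
A spectral sequence starting on page $s$ is \textit{realizable} if it is isomorphic to $E_{\geq s}(A)$ for some filtered complex $A$.
\end{defi}

The \textit{shift} and the \textit{d\'ecalage} of $A$ have the same underlying complex as $A$, with $F_p(SA)^n=F_{p+n}A^n$ and $F_p(\Dec A)^n=Z_1^{p-n,n}(A)$. They satisfy
\begin{equation}\label{E:dec}
\sigma E_{\geq1}(SA)\cong E(A),\qquad \sigma E_{\geq2}(A)\cong E_{\geq1}(\Dec A).
\end{equation}
The first isomorphism is immediate, and the second is \cite[1.3.4]{Del}.

An \textit{exact couple} consists of long exact sequences
\[\cdots\lra D^{p-1,n}\stackrel{t}{\lra}D^{p,n}\stackrel{j}{\lra}E_1^{p,n}\stackrel{k}{\lra}D^{p-1,n+1}\lra\cdots,\qquad p\in\ZZ.\]
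Its spectral sequence starts on page $1$. It has $\sZ_r=k^{-1}(\Img t^{r-1})$, and $d_r[x]=[jy]$ whenever $t^{r-1}y=kx$. A filtered complex $A$ has an exact couple with $D^{p,n}=H^n(F_pA)$, whose spectral sequence is $E_{\geq1}(A)$.

We say that a spectral sequence $E$ starting on page $s\geq1$ \textit{comes from an exact couple} if $\sigma^{s-1}E$ is isomorphic to the spectral sequence of an exact couple. This amounts to allowing the bidegrees of an $(s-1)$-fold derived couple. By \eqref{E:dec}, a realizable spectral sequence starting on a page $s\geq1$ comes from an exact couple.

\subsection{Towers}
A \textit{tower} $M$ is a family of modules $M_b$, $b\in\ZZ$, with maps $t:M_{b-1}\to M_b$. Equivalently, it is a graded $R[t]$-module. We say that $M$ is \textit{monic} if $t$ is injective, \textit{bounded below} if $M_b=0$ for $b\ll0$, and \textit{complete} if every map $M_b\to\lim_m M_b/t^mM_{b-m}$ is bijective. Put $M\sh1_b=M_{b-1}$. Ext groups of towers are written without a subscript.

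For a module $X$, let $\Lambda_bX$ be the tower equal to $X$ in degrees $\geq b$ and to zero below. Then $\Ext^i(\Lambda_bX,M')=\Ext^i_R(X,M'_b)$, and every tower has a resolution
\begin{equation}\label{E:standard}
0\lra\bigoplus_b\Lambda_bM_{b-1}\lra\bigoplus_b\Lambda_bM_b\lra M\lra0.
\end{equation}
Suppose that $R$ is hereditary. It follows that $\Ext^3$ vanishes on towers, so that $\Ext^2(M,-)$ preserves surjections. It also follows that $\Ext^2(M,M')$ is the cokernel of
\begin{equation}\label{E:ext2}
\prod_b\Ext^1_R(M_b,M'_b)\lra\prod_b\Ext^1_R(M_{b-1},M'_b),\qquad (x_b)\mapsto(t^*x_b-t_*x_{b-1}).
\end{equation}

\section{Filtered complexes, bicomplexes and exact couples}\label{S:comparison}

Here we reduce the realization problem over a hereditary ring to the construction of an exact couple.

\subsection{Telescopes}
Let $X$ be a sequence of complexes and chain maps $f:X_{p-1}\to X_p$, $p\in\ZZ$. Its \textit{telescope} is the complex
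\[\Tel(X)^n=\bigoplus_p\,(X_p^n\oplus X_{p-1}^{n+1}),\qquad d(x,y)_p=(dx+fy,-dy)_p+(-y,0)_{p-1},\]
where subscripts indicate the summand. Let $F_p$ be the sum of the summands of index at most $p$. Then $\gr_p$ is the cone $C_p$ of $f:X_{p-1}\to X_p$.

The subcomplex $F_p$ is the cone of the injective map $f-1:\bigoplus_{q<p}X_q\to\bigoplus_{q\leq p}X_q$, whose cokernel is $X_p$. Hence the exact couple of $\Tel(X)$ is
\begin{equation}\label{E:tel}
D^{p,n}=H^n(X_p),\quad E_1^{p,n}=H^n(C_p),\quad t=H(f),\quad j[x]=[(x,0)],\quad k[(x,y)]=-[y].
\end{equation}

For commutative $R$, the next lemma also follows from Brotherston's Quillen equivalence \cite{Bro}.

\begin{lem}\label{L:bicomplex}
For every filtered complex $A$ there are a bicomplex $B$ and a morphism $E(B)\to E(A)$ that is an isomorphism from page $1$ on.
\end{lem}
\begin{proof}
Take $X_p=F_pA$. The map $\Tel(X)\to A$, $(x,y)_p\mapsto x$, is filtered and is a quasi-isomorphism on each $\gr_p$. The telescope is the direct sum total complex of a bicomplex $B$ with columns $C_p$, whose horizontal differential is $(x,y)\mapsto\pm(y,0)$. Using products in the total complex, as in \cite{CELW}, does not change $E_0$, and so does not change the spectral sequence.
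\end{proof}

\subsection{Realization of exact couples}
The next two proofs rest on the familiar fact that a complex of projectives over a hereditary ring is a sum of two-term complexes.

\begin{prop}\label{P:couple}
If $R$ is hereditary, every exact couple is isomorphic to the exact couple of an exhaustively filtered complex $A$ such that $\gr A$ consists of projective modules.
\end{prop}
\begin{proof}
Choose surjections $\epsilon:P^{p,n}\to D^{p,n}$ from projective modules. Their kernels $Q^{p,n}$ are projective. Put $X_p^n=P^{p,n}\oplus Q^{p,n+1}$ with $d(u,v)=(v,0)$, so that $H^n(X_p)=D^{p,n}$. Lift $t$ to maps $a:P^{p-1,n}\to P^{p,n}$.

Fix $(p,n)$ and let $U=a^{-1}(Q^{p,n+1})\subseteq P^{p-1,n+1}$. This module is projective, contains $Q^{p-1,n+1}$, and has $\epsilon(U)=\Ker t=\Img k$. Choose $\alpha:U\to E_1^{p,n}$ with $k\alpha=-\epsilon$. Since $\alpha(Q^{p-1,n+1})\subseteq\Ker k=\Img j$, there is a map $c:Q^{p-1,n+1}\to P^{p,n}$ with $j\epsilon c=\alpha$ on $Q^{p-1,n+1}$. Define chain maps $f:X_{p-1}\to X_p$ by $f(u,v)=(au+cv,av)$. They induce $t$ on cohomology.

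The cocycles of degree $n$ in $C_p$ are the elements $((u,-au'),(u',0))$ with $u\in P^{p,n}$ and $u'\in U$. The coboundaries are those for which
\[(u,u')=(v+aw+cv',-v'),\qquad v\in Q^{p,n},\quad w\in P^{p-1,n},\quad v'\in Q^{p-1,n+1}.\]
The map $(u,u')\mapsto j\epsilon u+\alpha u'$ kills the coboundaries, and so induces $H^n(C_p)\to E_1^{p,n}$. By \eqref{E:tel} this map commutes with $j$ and $k$. It is an isomorphism by the five lemma. Take $A=\Tel(X)$.
\end{proof}

\begin{prop}\label{P:zero}
Let $R$ be hereditary and let $E$ start on page $0$. If $E_{\geq1}$ is the spectral sequence of an exact couple, then $E$ is realized by an exhaustively filtered complex having that exact couple.
\end{prop}
\begin{proof}
Take $A$ as in Proposition \ref{P:couple}. The cocycles and coboundaries of $\gr A$ are projective, and the cocycles are direct summands. So the isomorphism $H(\gr A)\cong E_1$ lifts to a chain map $\varphi:\gr A\to E_0$. By adding to $A$ copies of the complex $R\stackrel{1}{\to}R$, each concentrated in one filtration degree, we make $\varphi$ surjective without changing the exact couple.

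The kernel $K$ of $\varphi$ is an acyclic complex of projectives. Hence $K^{p,n}=C^{p,n}\oplus dC^{p,n-1}$, where $C^{p,n}$ is projective and $d$ is injective on it. Regard $\bigoplus_pK^{p,*}$ as a filtered complex $\widetilde K$. Lifts $C^{p,n}\to F_pA^n$ of the inclusions $C^{p,n}\subseteq\gr_pA^n$ extend to a filtered chain map $g:\widetilde K\to A$, and $\gr g$ is the inclusion of $K$.

Since $\gr g$ is injective and the filtration of $\widetilde K$ is exhaustive, $g^{-1}(F_pA)=F_p\widetilde K$. In particular $g$ is injective. Let $A'=A/g\widetilde K$ with the quotient filtration. Then $\varphi$ induces an isomorphism $\gr A'\cong E_0$. Each $F_p\widetilde K$ is acyclic, so $A\to A'$ induces an isomorphism of exact couples. Therefore $E(A')\cong E$.
\end{proof}

\begin{teo}\label{T:comparison}
Let $R$ be hereditary, let $E$ start on page $s\geq0$, and put $s'=\max(s,1)$. The following are equivalent.
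\begin{enumerate}
\item $E$ is realizable.
\item $E_{\geq s'}$ is isomorphic to $E_{\geq s'}(B)$ for a bicomplex $B$.
\item For some $r\geq s'$, the tail $E_{\geq r}$ comes from an exact couple.
\end{enumerate}
\end{teo}
\begin{proof}
Lemma \ref{L:bicomplex} gives $(1)\Rightarrow(2)$, and $(2)\Rightarrow(3)$ follows from \eqref{E:dec}. Assume (3). If $r=s$, apply Proposition \ref{P:couple} to $\sigma^{s-1}E$ and then shift $s-1$ times. If $r>s$, apply Proposition \ref{P:zero} to $\sigma^{r-1}E_{\geq r-1}$ and shift $r-1$ times. This shows that $E_{\geq r-1}$ is realizable. If $r-1>s$, it comes from an exact couple, and we repeat the argument.
\end{proof}

\begin{rmk}
Taking $R=\ZZ$, we see that the homotopy spectral sequence of any filtered spectrum is, from page $1$ on, the spectral sequence of a bicomplex of abelian groups. Page $0$ has to be left out in (2), because a bicomplex with $d_0=0$ has $d_r=0$ for all $r\geq2$.
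\end{rmk}

\section{Realization over hereditary rings}\label{S:positive}

Throughout this section $R$ is hereditary. We first prove vanishing results for $\Ext^2$ of towers, then use such vanishing to construct exact couples.

\subsection{Vanishing of $\Ext^2$}

\begin{lem}\label{L:complete}
Let $M$ be a monic tower. If $M$ is bounded below, or if $M'$ is complete, then $\Ext^2(M,M')=0$.
\end{lem}
\begin{proof}
Since $M$ is monic and $R$ is hereditary, the maps $t^*$ in \eqref{E:ext2} are surjective. If $M$ is bounded below, the equations $t^*x_b=y_b+t_*x_{b-1}$ can therefore be solved by increasing induction on $b$.

Now let $M'$ be complete. Choose a surjection $P\to M$, where $P$ is a sum of towers $\Lambda_bR$, and let $Q$ be its kernel. Each $Q_b$ is projective. Because $M$ is monic, $Q_b/tQ_{b-1}$ embeds in the free module $P_b/tP_{b-1}$, and so is projective too. Hence there are maps $\rho:Q_b\to Q_{b-1}$ with $\rho t=1$. By \eqref{E:standard}, the group $\Ext^2(M,M')=\Ext^1(Q,M')$ is the cokernel of
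\[\prod_b\Hom_R(Q_b,M'_b)\lra\prod_b\Hom_R(Q_{b-1},M'_b),\qquad(x_b)\mapsto(x_bt-tx_{b-1}).\]
Given $(y_b)$, the series $x_b=\sum_{m\geq0}t^m\,y_{b-m}\,\rho^{m+1}$ converge, and $x_bt=y_b+tx_{b-1}$.
\end{proof}

\begin{lem}\label{L:lim1}
Let $M$ and $M'$ be monic towers with $\lim M'=0$. Then $\Ext^2(M,M')$ is a quotient of $\Ext^1_R(\colim M,\limone M')$.
\end{lem}
\begin{proof}
The modules $\widehat M'_b=\lim_cM'_b/M'_c$ form a complete tower containing $M'$. The quotient $\widehat M'/M'$ is the constant tower with value $\limone M'$. The colimit functor is exact and is left adjoint to the exact constant tower functor. So $\Ext^1(M,\widehat M'/M')=\Ext^1_R(\colim M,\limone M')$. Since $\Ext^2(M,\widehat M')=0$ by Lemma \ref{L:complete}, the long exact sequence gives the claim.
\end{proof}

The next lemma is a variant of the fact that $\limone$ of a sequence of abelian groups is cotorsion \cite{WH}.

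\begin{lem}\label{L:cotorsion}
Let $X$ be the colimit of a sequence $X_0\to X_1\to\cdots$ of finitely generated projective modules. Then $\Ext^1_R(X,\limone W)=0$ for every inverse sequence of modules $W=(W_r)_{r\geq0}$.
\end{lem}
\begin{proof}
Write $f$ for the maps $X_m\to X_{m+1}$. The group $\Ext^1_R(X,Y)$ is the cokernel of the endomorphism $(x_m)\mapsto(x_m-x_{m+1}f)$ of $\prod_m\Hom_R(X_m,Y)$, and it is right exact in $Y$. Now $\limone W$ is a quotient of $Y=\prod_rW_r/\bigoplus_rW_r$, so it suffices to treat this $Y$.

Represent $y_m:X_m\to Y$ by maps $y_{m,r}:X_m\to W_r$. Put $x_{m,r}=0$ for $m>r$, and define $x_{m,r}=y_{m,r}+x_{m+1,r}f$ for $m\leq r$ by decreasing induction on $m$. For fixed $m$ this equation holds for almost all $r$. So the resulting maps $x_m:X_m\to Y$ satisfy $x_m-x_{m+1}f=y_m$.
\end{proof}

\begin{lem}\label{L:dedekind}
Let $R$ be a Dedekind domain, and let $M$ and $M'$ be monic towers with $\lim M=\lim M'=0$. If $\colim M$ is countably generated, then $\Ext^2(M,M')=0$.
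\end{lem}
\begin{proof}
Regard the $M_b$ as submodules of $X=\colim M$. The torsion submodule of $X$ is the union of a chain $0=X^0\subseteq X^1\subseteq\cdots$ of modules of finite length. Put $M^m_b=M_b\cap X^m$. Since $\bigcap_bM_b=0$ and $X^m$ is Artinian, the tower $M^m$ is bounded below. The tower $M^{m+1}/M^m$ is monic, because its terms are nested submodules of $X^{m+1}/X^m$. By Lemma \ref{L:complete} it has projective dimension at most $1$. Repeated use of the horseshoe lemma shows that the same holds for $M^{\mathrm{tors}}=\bigcup_mM^m$.

The tower $M/M^{\mathrm{tors}}$ is monic, and its colimit is countably generated and torsion-free. That colimit is therefore the union of a sequence of finitely generated projective modules. By Lemmas \ref{L:lim1} and \ref{L:cotorsion}, $\Ext^2(M/M^{\mathrm{tors}},M')=0$. The long exact sequence finishes the proof.
\end{proof}

\subsection{Construction of exact couples}
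The following gluing lemma is the basic step.

\begin{lem}\label{L:glue}
Let $0\to T'\to T\to T''\to0$ be an exact sequence of towers on which $t=0$. Let $j':N'\to T'$ and $j'':N''\to T''$ be surjections of towers with kernels $tN'$ and $tN''$. Suppose that $\Ext^2(N'',N'\sh1)=0$. Then there are an extension $0\to N'\to N\to N''\to0$ and a surjection $j:N\to T$ with kernel $tN$, such that $(j',j,j'')$ is a morphism of extensions.
\end{lem}
\begin{proof}
The tower $tN'$ is a quotient of $N'\sh1$, so $\Ext^2(N'',tN')=0$. Hence $\Ext^1(N'',N')\to\Ext^1(N'',T')$ is surjective. Choose for $N$ an extension whose class maps to the pullback of $T$ along $j''$. This gives a morphism of extensions $(j',j,j'')$. The exact sequence $N'/tN'\to N/tN\to N''/tN''\to0$ maps to $0\to T'\to T\to T''\to0$ by isomorphisms on the outer terms, so the middle map is an isomorphism as well.
\end{proof}

Let $E$ be a spectral sequence starting on page $1$. Fix a total degree $n$, which we mostly omit from the notation. For $a\in\ZZ$ define towers $V^a$, $S^a$ and $T^a$ by
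\[V^a_b=\sZ^{a,n}_{a-b}/\sZ^{a,n}_\infty,\qquad
S^a_b=\begin{cases}V^a_b&\text{if }b<a,\\0&\text{if }b\geq a,\end{cases}\qquad
T^a_b=\sB^{b,n+1}_{a-b+1}.\]
On $V^a$ the map $t$ is the inclusion, $S^a$ is a quotient tower of $V^a$, and $t=0$ on $T^a$. The tower $V^a$ is monic, and
\begin{equation}\label{E:V}
\lim V^a=0,\qquad\limone V^a=RE_\infty^{a,n},\qquad\colim V^a=E_1^{a,n}/\sZ_\infty^{a,n}.
\end{equation}
The towers $T^a$ increase with $a$, their union is $\sB_\infty^{*,n+1}$, and $T^a_b=0$ for $b\geq a$. By \eqref{E:dr}, the differentials leaving bidegree $(a,n)$ assemble into a surjection
\[\delta^a:S^a\lra T^a/T^{a-1}\]
with kernel $tS^a$. We consider the condition
\begin{equation}\label{E:star}
\Ext^2(V^{a'},V^a\sh1)=0\quad\text{for all }a<a'\text{ and all }n.\tag{$*$}
\end{equation}

\begin{prop}\label{P:torsion}
Assume \eqref{E:star} and fix $n$. There are a tower $N$, an exhaustive increasing filtration of $N$ by subtowers $N^a$, $a\in\ZZ$, with isomorphisms $N^a/N^{a-1}\cong S^a$, and a surjection $j:N\to\sB_\infty^{*,n+1}$ with kernel $tN$, such that:
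\begin{enumerate}
\item $N^a_b=0$ for $b\geq a$;
\item $j(N^a)\subseteq T^a$, and the induced map $S^a\to T^a/T^{a-1}$ is $\delta^a$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $a<a'$. The tower $S^a\sh1$ vanishes in degrees above $a$, and $S^{a'}$ agrees with $V^{a'}$ in degrees up to $a$. So \eqref{E:ext2} gives $\Ext^2(S^{a'},S^a\sh1)\cong\Ext^2(V^{a'},S^a\sh1)$. This is a quotient of $\Ext^2(V^{a'},V^a\sh1)$, and hence is zero.

By a \textit{partial solution} on an interval $[u,v]$ we mean a tower $N$ with a finite filtration having layers $S^u,\dots,S^v$, together with a surjection $N\to T^v/T^{u-1}$ that has kernel $tN$, preserves filtrations and induces $\delta^a$ on each layer. For such an $N$, the first paragraph and the long exact sequences give
\[\Ext^2(S^{v+1},N\sh1)=0,\qquad\Ext^2(N,S^{u-1}\sh1)=0.\]
By Lemma \ref{L:glue}, $N$ is a subtower of a partial solution on $[u,v+1]$, and it is also a quotient of a partial solution on $[u-1,v]$.

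Starting from $S^0$ and alternating the two steps, we obtain partial solutions $N[m]$ on $[-m,m]$. Each $N[m]$ is obtained from $N[m+1]$ by removing the top and bottom layers. If $m\geq-b$, both $S^{-m-1}$ and $T^{-m-1}$ vanish in degree $b$, and so $N[m]_b\subseteq N[m+1]_b$. Let $N_b$ be the union of these modules. The maps $t$ and $j$ and the filtrations are compatible with the inclusions, so they pass to the union, where they have the stated properties.
\end{proof}

An \textit{abutment} for a spectral sequence $E$ is a graded module $H$ with an exhaustive increasing filtration and isomorphisms $\gr_pH^n\cong E_\infty^{p,n}$. We write $FH^n$ for the monic tower $(F_pH^n)_p$. For an exact couple, $\colim_pD^{p,n}$ is filtered by the images of the $D^{p,n}$, and $j$ induces a map from its associated graded module to $E_\infty$. If this map is an isomorphism, we call the colimit the \textit{abutment of the couple}. For an exhaustively filtered complex it is the cohomology, with the induced filtration.

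\begin{prop}\label{P:construct}
Assume \eqref{E:star}. Let $H$ be an abutment for $E$ such that, for each $n$, the tower $N$ of Proposition \ref{P:torsion} satisfies $\Ext^2(FH^{n+1},N\sh1)=0$. Then $E$ is the spectral sequence of an exact couple with abutment $H$.
\end{prop}
\begin{proof}
Apply Lemma \ref{L:glue} to $0\to\sB_\infty\to\sZ_\infty\to E_\infty\to0$ in total degree $n+1$, with $N'=N$ and $N''=FH^{n+1}$. We obtain an extension
\[0\lra N\lra D\lra FH^{n+1}\lra0\]
and maps $j:D_b\to E_1^{b,n+1}$ with kernel $tD_{b-1}$ and image $\sZ_\infty^{b,n+1}$. Put $D^{b,n+1}=D_b$.

The map $t$ from degree $a-1$ to degree $a$ is injective on $FH^{n+1}$ and on $S^{a'}$ for every $a'>a$. It is zero on $N^a$. Therefore
\[\Ker(t:D_{a-1}\to D_a)=N^a_{a-1}=S^a_{a-1}=E_1^{a,n}/\sZ_\infty^{a,n}.\]
Let $k:E_1^{a,n}\to D_{a-1}$ be the projection onto this kernel. Doing this for every $n$, we have $\Img k=\Ker t$, $\Img t=\Ker j$ and $\Img j=\sZ_\infty=\Ker k$. So we have an exact couple.

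Suppose inductively that its spectral sequence has the same submodules $\sZ_r$ and $\sB_r$ as $E$. Let $x\in\sZ_r^{a,n}$, and choose $y\in N^a_{a-r}$ lifting the class of $x$ in $S^a_{a-r}=\sZ_r^{a,n}/\sZ_\infty^{a,n}$. Then $t^{r-1}y=kx$. By Proposition \ref{P:torsion}(2), the class of $jy$ modulo $T^{a-1}_{a-r}=\sB_r^{a-r,n+1}$ is $d_r[x]$. So the two $r$-th differentials agree, and the induction continues.

Finally, every element of $N$ is killed by a power of $t$. Hence $\colim D=H^{n+1}$, and the image of $D_b$ is $F_bH^{n+1}$. By construction, $j$ induces the given isomorphism $\gr H\cong E_\infty$.
\end{proof}

\begin{cor}\label{C:criterion}
A spectral sequence $E$ starting on page $1$ is realizable if it satisfies \eqref{E:star}. This is the case whenever
\[\Ext^1_R\big(E_1^{a',n}/\sZ_\infty^{a',n},\,RE_\infty^{a,n}\big)=0\quad\text{for all }a<a'\text{ and all }n.\]
\end{cor}
\begin{proof}
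Take $H^n=\bigoplus_pE_\infty^{p,n}$. Then $FH^n=\bigoplus_p\Lambda_pE_\infty^{p,n}$, so $\Ext^2(FH^n,-)=0$. Now apply Propositions \ref{P:construct} and \ref{P:couple}. The last assertion follows from Lemma \ref{L:lim1} and \eqref{E:V}.
\end{proof}

\subsection{Realization theorems}
Recall that a ring is \textit{von Neumann regular} if $b\in bRb$ for every element $b$. Equivalently, every finitely generated left ideal is a direct summand of $R$. A countably generated left ideal of such a ring is the union of a chain of direct summands, and so is projective. In particular, the rings in (3) below are hereditary.

\begin{teo}\label{T:positive}
A spectral sequence $E$ of $R$-modules, starting on any page, is realizable in each of the following cases.
\begin{enumerate}
\item $R$ is hereditary and $RE_\infty=0$.
\item $R$ is a Dedekind domain and, for some $r$, all the modules $E_r^{p,n}$ are countably generated.
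\item $R$ is von Neumann regular and all its left ideals are countably generated.
\end{enumerate}
\end{teo}
\begin{proof}
By Theorem \ref{T:comparison} we may pass to a tail and reindex. So we may assume that $E$ starts on page $1$, and in case (2) that $r=1$. We apply Corollary \ref{C:criterion}. Case (1) is immediate. In case (2), condition \eqref{E:star} holds by Lemma \ref{L:dedekind} and \eqref{E:V}.

In case (3), write a left ideal $I$ as the union of a chain of direct summands $I_m$ of $R$. Then $R/I$ is the colimit of the finitely generated projective modules $R/I_m$. By Lemma \ref{L:cotorsion}, $\Ext^1_R(R/I,RE_\infty^{a,n})=0$. By Baer's criterion $RE_\infty^{a,n}$ is injective.
\end{proof}

\begin{teo}\label{T:abutment}
Let $R$ be hereditary, let $E$ start on page $s\geq0$ and satisfy $RE_\infty=0$, and let $H$ be an abutment for $E$. Suppose that for each $n$, either $F_pH^{n+1}=0$ for $p\ll0$, or $E_s^{p,n}=0$ for $p\gg0$. Then $E$ is realized by a filtered complex with abutment $H$.
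\end{teo}
\begin{proof}
For $s=0$, Proposition \ref{P:zero} reduces the claim to the one for $E_{\geq1}$. For $s>1$, we reindex $E$ and the filtration of $H$, and apply the shift to the resulting complex. So let $s=1$. Condition \eqref{E:star} holds, and by Propositions \ref{P:construct} and \ref{P:couple} it suffices to show that $\Ext^2(FH^{n+1},N\sh1)=0$. If $FH^{n+1}$ is bounded below, this is Lemma \ref{L:complete}. Otherwise $N=N^{a_0}$ for some $a_0$, and by the same lemma it suffices to show that $N$ is complete.

Fix $b$. For $a>b$ the map $t^m:S^a_{b-m}\to S^a_b$ is injective, so the snake lemma gives exact sequences
\[0\lra N^{a-1}_b/t^mN^{a-1}_{b-m}\lra N^a_b/t^mN^a_{b-m}\lra S^a_b/t^mS^a_{b-m}\lra0.\]
The transition maps in $m$ are surjective, so the sequence of limits is exact. The right hand limit is $S^a_b$, because $RE_\infty=0$. Since $N^a_b=0$ for $a\leq b$, induction on $a$ and the five lemma show that $N^a_b\to\lim_mN^a_b/t^mN^a_{b-m}$ is bijective for every $a$.
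\end{proof}

\section{Non-realizable spectral sequences}\label{S:negative}

From now on $R$ is arbitrary. We construct a family of spectral sequences whose realization forces a filtered extension to exist, and we give three cases in which that extension cannot exist.

\subsection{Spectral sequences with two sources}
Let $U$ and $V$ be modules with decreasing filtrations $U=U_0\supseteq U_1\supseteq\cdots$ and $V=V_0\supseteq V_1\supseteq\cdots$, each having zero intersection. For each $m\geq0$, choose an extension
\begin{equation}\label{E:Lm}
0\lra U_m/U_{m+1}\lra L_m\lra V_m/V_{m+1}\lra0.
\end{equation}

\begin{defi}
The spectral sequence $E(U,V,L)$ starts on page $1$, where its only non-zero terms are
\[E_1^{1,0}=U,\qquad E_1^{2,0}=V,\qquad E_1^{-m,1}=L_m\quad(m\geq0).\]
Its only non-zero differentials are the canonical maps
\begin{align*}
d_{m+1}&:E_{m+1}^{1,0}=U_m\lra L_m=E_{m+1}^{-m,1},\\
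d_{m+2}&:E_{m+2}^{2,0}=V_m\lra V_m/V_{m+1}=E_{m+2}^{-m,1}.
\end{align*}
\end{defi}

\begin{lem}\label{L:W}
Suppose that $E(U,V,L)$ comes from an exact couple. Then there are an extension $0\to U\to W\stackrel{q}{\to}V\to0$, a filtration $W=W_0\supseteq W_1\supseteq\cdots$ with $U\cap W_m=U_m$ and $q(W_m)=V_m$, and surjections $\lambda_m:W_m\to L_m$ with kernel $W_{m+1}$ that identify the extension $W_m/W_{m+1}$ with \eqref{E:Lm}.
\end{lem}
\begin{proof}
Write $D_b=D^{b,1}$. By exactness, $t:D_{b-1}\to D_b$ is injective for $b\leq0$ and surjective for $b\geq1$. The maps $k:U\to D_0$ and $k:V\to D_1$ are injective, since $\Ker k\subseteq\sZ_\infty=0$. They identify $U$ with $\Ker(D_0\to D_1)$ and $V$ with $\Ker(D_1\to D_2)$. So $W=\Ker(t^2:D_0\to D_2)$ is an extension of $V$ by $U$, with $q=k^{-1}t$.

Put $W_m=W\cap t^mD_{-m}$. The formula $\sZ_r=k^{-1}(\Img t^{r-1})$ gives
\[U_m=\sZ_{m+1}^{1,0}=U\cap W_m,\qquad V_m=\sZ_{m+2}^{2,0}=q(W_m).\]
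Define $\lambda_m(t^my)=jy$. This map kills $W_{m+1}$. Its restriction to $U_m$ is $d_{m+1}$, and its composite with $L_m\to V_m/V_{m+1}$ is $d_{m+2}\,q$. By the five lemma it induces an isomorphism of extensions $W_m/W_{m+1}\cong L_m$.
\end{proof}

\subsection{Three obstructions}

\begin{prop}\label{P:finite}
Let $I$ be a left ideal that is not projective. There is a spectral sequence with four non-zero terms on page $1$, and with $E_3=0$, that does not come from an exact couple. If $R$ is left Noetherian, its terms can be taken finitely generated.
\end{prop}
\begin{proof}
Choose a surjection $\pi:U\to I$ with $U$ free, and of finite rank if possible. Put $U_1=\Ker\pi$ and $U_2=0$. Put $V=R/I$ and $V_1=0$. Let $L_0=R$, regarded as an extension of $R/I$ by $I=U/U_1$, and let $L_1=U_1$.

If $W$ exists as in Lemma \ref{L:W}, the surjection $\lambda_0:W\to R$ has a section. The preimage of $I$ under $\lambda_0$ is $U$, and $\lambda_0$ restricts to $\pi$ on $U$. So the section restricts to a section of $\pi$, and $I$ is projective. This is a contradiction.
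\end{proof}

\begin{prop}\label{P:integers}
Let $\ell$ be a prime. There is a spectral sequence of abelian groups, all killed by $\ell^2$ and of cardinality at most $\aleph_1$, no tail of which comes from an exact couple.
\end{prop}
\begin{proof}
Let $U=\FF_\ell[x]$, and let $V$ be any uncountable subgroup of $\FF_\ell[[x]]$ containing $\FF_\ell[x]$, for instance one of cardinality $\aleph_1$. Filter both groups by the order of vanishing at $0$, and let $L_m=\ZZ/\ell^2$.

Suppose that $W$ exists. Multiplication by $\ell$ on $W$ induces a homomorphism $\mu:V\to U$. A non-zero element $v\in V$ lies in $V_m\setminus V_{m+1}$ for some $m$, and lifts to some $w\in W_m$. Then $\lambda_m(w)$ generates $\ZZ/\ell^2$, so $\mu(v)=\ell w\neq0$. Thus $\mu$ embeds an uncountable group in a countable one, which is absurd. The claim about tails follows from Theorem \ref{T:comparison}.
\end{proof}

The third obstruction uses a diagonal argument in the spirit of Chase \cite{Cha}.

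\begin{prop}\label{P:diagonal}
Suppose that every $E(U,V,L)$ comes from an exact couple. Then every left ideal $I$ contains a sequence $a_0,a_1,\dots$ such that, for each $b\in I$, we have $b=ba_m$ for all large $m$.
\end{prop}
\begin{proof}
Choose infinite sets $X_m$ recursively, as follows. Let $L_m=R^{(X_m)}$ be the free module on $X_m$ and let $K_m=I^{(X_m)}\subseteq L_m$. We require that $X_m$ have larger cardinality than $K_0\oplus\dots\oplus K_{m-1}$. Put
\[U_m=\bigoplus_{l\geq m}K_l,\qquad V_m=\prod_{l\geq m}L_l/K_l,\]
with the evident extensions \eqref{E:Lm}. Let $W$ be as in Lemma \ref{L:W}. For $y\in L_m$, write $\bar y\in V_m$ for the class of $y$, placed in the $m$-th factor.

For $x\in X_m$ choose $w\in W_m$ with $q(w)=\bar x$. Then $\lambda_m(w)-x\in K_m=\lambda_m(U_m)$, so after changing $w$ by an element of $U_m$ we also have $\lambda_m(w)=x$. This defines linear maps $s_m:L_m\to W_m$ with $\lambda_ms_m=1$ and $qs_m(y)=\bar y$. Define linear maps $\pi_m:W\to L_m$ recursively by
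\[\pi_m(w)=\lambda_m\Big(w-\sum_{l<m}s_l\pi_l(w)\Big);\]
by induction, the argument of $\lambda_m$ lies in $W_m$. Applying $q$, we see that the $m$-th component of $q(w)$ is the class of $\pi_m(w)$ modulo $K_m$.

Elements of $L_m$ have finite support. So, by the choice of $X_m$, there is $x_m\in X_m$ such that the $x_m$-coordinate of $\pi_m(u)$ is zero for all $u\in K_0\oplus\dots\oplus K_{m-1}$. Choose $w\in W$ with $q(w)=(\bar x_m)_m$. The $x_m$-coordinate of $\pi_m(w)$ is then $1-a_m$ for some $a_m\in I$.

Let $b\in I$. Then $q(bw)=0$, so $bw\in U$. Hence $bw\in K_0\oplus\dots\oplus K_{m-1}$ for all large $m$. For such $m$, the $x_m$-coordinate of $\pi_m(bw)$ is zero, and it is also equal to $b(1-a_m)$.
\end{proof}

\subsection{Characterization of the ground rings}

\begin{teo}\label{T:hereditary}
For a ring $R$, the following are equivalent.
\begin{enumerate}
\item $R$ is hereditary.
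\item Every spectral sequence of $R$-modules with $RE_\infty=0$ is realizable.
\item Every bounded spectral sequence of $R$-modules starting on page $1$ comes from an exact couple.
\end{enumerate}
\end{teo}
\begin{proof}
Theorem \ref{T:positive} gives $(1)\Rightarrow(2)$, and $(2)\Rightarrow(3)$ is clear. Proposition \ref{P:finite} gives $(3)\Rightarrow(1)$.
\end{proof}

\begin{teo}\label{T:regular}
For a ring $R$, the following are equivalent.
\begin{enumerate}
\item $R$ is von Neumann regular and all its left ideals are countably generated.
\item Every spectral sequence of $R$-modules is realizable.
\item Every spectral sequence of $R$-modules starting on page $1$ comes from an exact couple.
\end{enumerate}
\end{teo}
\begin{proof}
Again $(1)\Rightarrow(2)$ is Theorem \ref{T:positive}, and $(2)\Rightarrow(3)$ is clear. Assume (3). The elements $a_m$ of Proposition \ref{P:diagonal} generate $I$, so every left ideal is countably generated. Taking $I=Rb$, we get $b=ba_m\in bRb$.
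\end{proof}

Fields and countable Boolean rings satisfy these conditions. A left Noetherian ring satisfies them exactly when it is semisimple.

\begin{cor}\label{C:Ho}
Let $r\geq0$. The functor $E:\Ho_r(\fcpx)\to\Ho_r(\spse)$ is essentially surjective if and only if $R$ is von Neumann regular and all its left ideals are countably generated. If $R$ is hereditary, the essential image consists exactly of the realizable spectral sequences. The corresponding functor on bicomplexes has the same essential image.
\end{cor}
\begin{proof}
An $E_r$-quasi-isomorphism induces an isomorphism on tails from page $r+1$. So objects that are isomorphic in $\Ho_r(\spse)$ have isomorphic such tails. Together with Theorem \ref{T:comparison}, this proves the second assertion.

If $R$ satisfies the stated condition, then $E$ is essentially surjective by Theorem \ref{T:regular}. Otherwise, take a spectral sequence $E'$ starting on page $1$ that comes from no exact couple. Then $\sigma^{-r}E'$ starts on page $r+1$. Extend it back to page $0$ by constant pages with zero differentials. The result is not in the essential image. The assertion on bicomplexes follows from Lemma \ref{L:bicomplex}.
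\end{proof}

\section{Obstruction theory over an arbitrary ring}\label{S:obstruction}

In this section all spectral sequences start on page $0$. We resolve a spectral sequence by discs, and try to lift the resolution to filtered complexes one filtration degree at a time. The lifting argument follows the pattern for lifting modules along a quotient by a non-zero-divisor \cite{ADS}.

\subsection{Free resolutions}
For $r\geq0$, let $\Zz_r(p,n)$ be the filtered complex of \cite{CELW} that represents $Z_r^{p,n}$. It is free on a generator of degree $n$ and filtration $p$, whose differential has filtration $p-r$. Its spectral sequence is the disc $\Dd_r(p,n)$ of \cite{LW2}. Recording the images of the two generators on page $0$ gives
\begin{equation}\label{E:disc}
\Hom(\Dd_r(p,n),E)=\{(\xi,\eta)\in\sZ_r^{p,n}\times\sZ_r^{p-r,n+1}\mid d_r[\xi]=[\eta]\}.
\end{equation}
This group is an extension of $\sZ_r^{p,n}$ by $\sB_r^{p-r,n+1}$.

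Call a short sequence of spectral sequences \textit{exact} if it is exact on every page. The functors $\sZ_r$ and $\sB_r$ preserve such sequences. Indeed, on each page the connecting maps vanish, so cocycles and coboundaries form exact sequences, and the claim follows by induction on $r$. Hence $\Hom(\Dd_r(p,n),-)$ is exact.

By \eqref{E:disc}, every $E$ receives a pagewise surjection from a direct sum of discs. The pagewise kernel of a pagewise surjection is a spectral sequence, by the long exact cohomology sequence. Splicing short exact sequences, we obtain a resolution by sums of discs
\[\cdots\lra\Pp_3\stackrel{\partial_3}{\lra}\Pp_2\stackrel{\partial_2}{\lra}\Pp_1\stackrel{\partial_1}{\lra}\Pp_0\stackrel{\epsilon}{\lra}E\lra0.\]
Put $\Ext^i(E,E')=H^i\Hom(\Pp_\bullet,E')$. By the usual comparison argument, this does not depend on the resolution.

Call a filtered complex \textit{complete} if its filtration is exhaustive and $F_p\cong\lim_qF_p/F_q$ for all $p$. The completion $\bigcup_p\lim_qF_pA/F_qA$ has the same spectral sequence as $A$. A \textit{free} filtered complex is the completion of a direct sum of complexes $\Zz_r(p,n)$. We fix free filtered complexes $P_i$ with $E(P_i)=\Pp_i$.

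\begin{lem}\label{L:lift}
If $P$ is free and $A$ is complete, every morphism $E(P)\to E(A)$ is induced by a morphism $P\to A$.
\end{lem}
\begin{proof}
Morphisms to $A$ extend to completions, so we may take $P=\Zz_r(p,n)$. Let $(\xi,\eta)$ be as in \eqref{E:disc}, and represent $\xi$ by $x\in Z_r^{p,n}(A)$. Then $\eta$ differs from the class of $dx$ by an element of $\sB_r^{p-r,n+1}$. For $r=0$ this element is zero. For $r\geq1$ it is the class of $dy$ for some $y\in Z_{r-1}^{p-1,n}(A)$, and we replace $x$ by $x+y$. The morphism $P\to A$ given by $x$ induces $(\xi,\eta)$.
\end{proof}

\subsection{Obstruction classes}
Define $E\sh m_r^{p,n}=E_r^{p-m,n}$. A chain map $u:P\to A$ has \textit{order $m$} if $u(F_pP)\subseteq F_{p-m}A$ for all $p$. It then induces a morphism
\[[u]_m:E(P)\lra E(A)\sh m,\]
which vanishes if and only if $u$ has order $m+1$. If $P$ is free and $A$ is complete, every morphism $E(P)\to E(A)\sh m$ has this form, by Lemma \ref{L:lift}. We omit $\sh m$ from the notation for morphisms.

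\begin{defi}
For $m\geq1$, an \textit{$m$-stage} is a pair of morphisms $f:P_1\to P_0$ and $g:P_2\to P_1$ that induce $\partial_1$ and $\partial_2$, and such that $fg$ has order $m$. A \textit{continuation} of it is an $(m+1)$-stage $(f-u,g-v)$, where $u$ and $v$ have order $m$.
\end{defi}

By Lemma \ref{L:lift}, a $1$-stage always exists.

\begin{prop}\label{P:obstruction}
Let $(f,g)$ be an $m$-stage. The morphism $c=\epsilon[fg]_m:\Pp_2\to E\sh m$ is a cocycle. Its class
\[o(f,g)\in\Ext^2(E,E\sh m)\]
vanishes if and only if $(f,g)$ has a continuation. For $m=1$ the class does not depend on $(f,g)$.
\end{prop}
\begin{proof}
Let $h:P_3\to P_2$ induce $\partial_3$. Then $gh$ has order $1$. Suppose that it has order $l$, with $1\leq l<m$. Then $\partial_1[gh]_l=[fgh]_l=0$, so $[gh]_l=\partial_2[h']_l$ for some $h':P_3\to P_2$ of order $l$. Replacing $h$ by $h-h'$ makes $gh$ of order $l+1$. We may therefore assume that $gh$ has order $m$, and then
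\[c\,\partial_3=\epsilon[fgh]_m=\epsilon\,\partial_1[gh]_m=0.\]

If $u$ and $v$ have order $m$, then $uv$ has order $m+1$, and so
\begin{equation}\label{E:change}
[(f-u)(g-v)]_m=[fg]_m-[u]_m\partial_2-\partial_1[v]_m.
\end{equation}
If the left side vanishes, then $c=\epsilon[u]_m\partial_2$ is a coboundary. Conversely, let $c=c'\partial_2$. Choose $u$ of order $m$ with $\epsilon[u]_m=c'$. Then $[fg]_m-[u]_m\partial_2$ is killed by $\epsilon$, so it equals $\partial_1[v]_m$ for some $v$ of order $m$. By \eqref{E:change}, $(f-u,g-v)$ is a continuation. Finally, any two $1$-stages differ by maps of order $1$, so the last assertion also follows from \eqref{E:change}.
\end{proof}

\begin{teo}\label{T:obstruction}
Let $R$ be any ring and let $E$ be an object of $\spse$. Then $E$ is realizable if and only if there is a sequence of $m$-stages $(f_m,g_m)$, $m\geq1$, each a continuation of the one before. The obstruction to each step is the class $o(f_m,g_m)$. In particular, $E$ is realizable if $\Ext^2(E,E\sh m)=0$ for all $m\geq1$.
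\end{teo}
\begin{proof}
Suppose that such a sequence exists. By completeness it converges to a pair $(f,g)$ that induces $(\partial_1,\partial_2)$ and satisfies $fg=0$. We claim that $f(P_1)\cap F_pP_0=f(F_pP_1)$. Let $x\in F_qP_1$, with $q>p$ and $f(x)\in F_pP_0$. The class of $x$ in $\gr_qP_1$ is killed by $\partial_1$, so it lies in the image of $\partial_2$. Hence $x-g(y)\in F_{q-1}P_1$ for some $y$, and this element has the same image under $f$ as $x$. The claim follows by induction on $q$.

Let $A=P_0/f(P_1)$ with the quotient filtration, and let $\pi:P_0\to A$ be the projection. By the claim, $\gr A$ is the cokernel of $\partial_1$ on page $0$. So there is an isomorphism of modules $\theta_0:E_0(A)\to E_0$ with $\theta_0E_0(\pi)=\epsilon_0$. Suppose given an isomorphism $\theta_r:E_r(A)\to E_r$ with $\theta_rE_r(\pi)=\epsilon_r$. The maps $E_r(\pi)$ and $\epsilon_r$ are surjective and commute with $d_r$, so $\theta_r$ commutes with $d_r$. It therefore induces an isomorphism $\theta_{r+1}$ with the same property. Hence $E(A)\cong E$.

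Conversely, let $E=E(A)$. We may assume that $A$ is complete. Lift $\epsilon$ to $e:P_0\to A$. Since $\gr e$ is surjective, completeness shows that $e$ is surjective on each $F_p$. So the kernel $A_1$ of $e$, with the induced filtration, is complete and has $\gr A_1=\Ker\epsilon_0$. The long exact cohomology sequences then give $E(A_1)=\Ker\epsilon$ on every page. Lift the pagewise surjection $\Pp_1\to E(A_1)$ to a morphism $f:P_1\to A_1\subseteq P_0$. By the same argument, $\partial_2$ lifts to a morphism $g:P_2\to\Ker f\subseteq P_1$. Then $fg=0$, and the constant sequence $(f,g)$ has the required property.
\end{proof}

\begin{thebibliography}{CELW20}

\bibitem[ADS93]{ADS}
M.~Auslander, S.~Ding and \O.~Solberg.
Liftings and weak liftings of modules.
{\em J. Algebra}, 156:273--317, 1993.

\bibitem[BL26]{BL}
C.~Bannwart and C.~Landi.
Canonical chain complexes for Morse--Smale vector fields.
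arXiv:2601.22066.

\bibitem[Bar94]{Bar}
S.~A. Barannikov.
The framed Morse complex and its invariants.
{\em Adv. Soviet Math.}, 21:93--115, 1994.

\bibitem[Boa99]{Boa}
J.~M. Boardman.
Conditionally convergent spectral sequences.
{\em Contemp. Math.}, 239:49--84, 1999.

\bibitem[Bro24]{Bro}
J.~A. Brotherston.
A distributive lattice of model structures relating to spectral sequences.
arXiv:2402.09893.

\bibitem[CV26]{CV}
S.~Castelo-Mourelle and R.~Vandervorst.
Representations of spectral systems over linear orders.
arXiv:2611.37892.

\bibitem[Cha60]{Cha}
S.~U. Chase.
Direct products of modules.
{\em Trans. Amer. Math. Soc.}, 97:457--473, 1960.

\bibitem[CELW20]{CELW}
J.~Cirici, D.~Egas~Santander, M.~Livernet and S.~Whitehouse.
Model category structures and spectral sequences.
{\em Proc. Roy. Soc. Edinburgh Sect. A}, 150, 2020. arXiv:1805.00374.

\bibitem[Del71]{Del}
P.~Deligne.
Th\'eorie de Hodge. II.
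{\em Inst. Hautes \'Etudes Sci. Publ. Math.}, 40:5--57, 1971.

\bibitem[FGLW22]{FGLW}
X.~Fu, A.~Guan, M.~Livernet and S.~Whitehouse.
Model category structures on multicomplexes.
{\em Topology Appl.}, 316, 2022.

\bibitem[Gro72]{SGA}
A.~Grothendieck.
Mod\`eles de N\'eron et monodromie.
Expos\'e IX in {\em SGA 7 I}, Lecture Notes in Math. 288, Springer, 1972.

\bibitem[Hu26]{Hu}
J.~Hu.
Quillen equivalences for truncated multicomplexes.
arXiv:2608.07227.

\bibitem[LW22]{LW1}
M.~Livernet and S.~Whitehouse.
Homotopy theory of spectral sequences.
arXiv:2207.02156.

\bibitem[LW24]{LW2}
M.~Livernet and S.~Whitehouse.
Spectral sequences via linear presheaves.
arXiv:2406.02777.

\bibitem[Mas52]{Mas}
W.~S. Massey.
Exact couples in algebraic topology. I, II.
{\em Ann. of Math. (2)}, 56:363--396, 1952.

\bibitem[Pes22]{Pes}
G.~Peschke.
Exact couples and their spectral sequences.
arXiv:2205.10705.

\bibitem[Van26]{Van}
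R.~Vandervorst.
Representations of spectral systems over finite distributive lattices.
arXiv:2611.27908.

\bibitem[WH79]{WH}
R.~B. Warfield, Jr. and M.~Huber.
On the values of the functor $\lim^1$.
{\em Arch. Math. (Basel)}, 33:430--436, 1979.

\end{thebibliography}

\end{document}
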